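\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,bm}

\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\ba}{{\bm a}}
\newcommand{\bb}{{\bm b}}
\newcommand{\be}{{\bm e}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bw}{{\bm w}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bA}{{\bm A}}
\newcommand{\bC}{{\bm C}}
\newcommand{\bF}{{\bm F}}
\newcommand{\bG}{{\bm G}}
\newcommand{\bJ}{{\bm J}}
\newcommand{\bL}{{\bm L}}
\newcommand{\bS}{{\bm S}}
\newcommand{\bU}{{\bm U}}
\newcommand{\bo}{{\bm \omega}}

\title{Exact relations for the joint statistics of persistent acceleration
and vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive exact relations for the running averages of the centripetal and
longitudinal acceleration of a fluid particle. Simulations have suggested that
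only the first of these averages stays correlated with enstrophy. We prove
that, on every trajectory and for every window, the two are tied by an integral
identity in the velocity of the frame. Under isotropic random sweeping their
enstrophy-conditioned moments of any order $p\ge2$ are then comparable,
uniformly in the window. For strong Gaussian sweeping the ratio of the
conditional mean squares is confined to $[1/3,\pi^2/16]$, and both ends are
sharp. We also deduce from the Navier-Stokes equations an exact law for the
correlation with vorticity. For swept inviscid columnar flows it shows that both
accelerations stay correlated with vorticity over windows of any length.
\end{abstract}

The largest accelerations of fluid particles in turbulence are commonly
attributed to vortex filaments, and the time for which they last is a basic
input of Lagrangian models \cite{mordant,yeung,bentkamp}. A way to isolate such
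events was introduced in \cite{toschi}: the centripetal and the longitudinal
acceleration are averaged separately over a window $\Delta$ of several
Kolmogorov times $\tau_\eta$. Biferale and Toschi \cite{BT} measured the joint
statistics of these averages with the enstrophy $\Omega$, in a direct numerical
simulation (DNS) at $R_\lambda=280$. At $\Delta=9\tau_\eta$ they found intense
centripetal averages to be strongly correlated with intense enstrophy. They
detected no such effect for the longitudinal average, and read the contrast as a
signature of trapping.

Later work has added acceleration correlations conditioned on enstrophy
\cite{yeung}, simultaneous measurements of acceleration and velocity gradients
\cite{liberzon}, time-filtered curvature statistics \cite{scagliarini},
conditioning on the time-averaged squared acceleration \cite{bentkamp}, and
models made of Burgers vortices \cite{wilczek}. These results come from
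simulations, experiments or models. The closest exact results are the
orthogonality relations between the Eulerian parts of the acceleration
\cite{tsinober,BS}, which involve a single time. To our knowledge no exact
relation is available for the two running averages, or for their correlation
with vorticity.

In this paper we provide such relations. The starting point is that the
splitting of the acceleration depends on the frame, whereas the enstrophy does
not, and that small structures are swept by the large scales
\cite{kraichnan,tennekes}. We first show that the centripetal average, as a
function of the sweeping velocity, is a singular integral transform of the
longitudinal one. This gives two-sided bounds on their conditional moments, with
no assumption on the shape or on the dynamics of the vortices. We then use the
equations of motion to compute the correlation with vorticity. The correlation
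found in \cite{BT} thereby acquires an exact form, and it turns out to extend to
the longitudinal acceleration. All results are analytical.

\section{Joint statistics}

Let $\bv(t)$ be the velocity of a particle, $\hat\bv=\bv/|\bv|$, and let
$\ba=\dot\bv$ be continuous. We adopt the definitions of \cite{BT}:
\begin{equation}
\ba_l=(\ba\cdot\hat\bv)\hat\bv,\qquad \ba_c=\ba\times\hat\bv,\qquad
f^\Delta(t)=\frac1\Delta\int_{t-\Delta/2}^{t+\Delta/2}f(t')\,dt' .
\end{equation}
The vorticity $\bo$ and the enstrophy $\Omega=|\bo|^2$ are taken on the particle
at time $t$. Inside the window we write
\begin{equation}
\bv(t')=\bU+\bw(t'),\qquad |\bw(t')|\le R,
\label{split}
\end{equation}
with a constant sweeping velocity $\bU$. We call the curve $\bw(t')$ the
hodograph, and denote its end points by $\bw_0,\bw_1$. We put $s=|\bU|$ and
$\be=\bU/s$. A Galilean transformation changes $\bU$ and leaves $\bw$, $\ba$ and
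$\bo$ unchanged.

\medskip\noindent{\it An identity between the two averages.}
Fix the hodograph, and regard
$$\bL(\bU)=\Delta\,\ba_l^\Delta,\qquad \bC(\bU)=\Delta\,\ba_c^\Delta$$
as bounded vector fields on the space of sweeping velocities. Let a tilde denote
the Fourier transform in $\bU$, with kernel $e^{-i\bk\cdot\bU}$. Then {\it for
every trajectory and every window}, as distributions on $\bk\ne0$,
\begin{equation}
i\,\frac{\bk}{k}\times\tilde\bL(\bk)=\frac{\pi}{4}\,\tilde\bC(\bk).
\label{dual}
\end{equation}

To prove this, attach to the hodograph the vector measure
$\bJ(\bx)=\int\delta(\bx+\bw)\,d\bw$. It is supported in $|\bx|\le R$, and
$\nabla\cdot\bJ=\delta(\bx+\bw_1)-\delta(\bx+\bw_0)$. With
$\bn(\bx)=\bx/|\bx|$, the two fields are the convolutions
\begin{equation}
L_i=(n_in_j)*J_j,\qquad C_i=\epsilon_{ijm}\,J_j*n_m .
\label{conv}
\end{equation}
Now $n_in_j=\partial_i(x_j\log|\bx|)-\delta_{ij}\log|\bx|$ and
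$\bn=\nabla|\bx|$. Hence
\begin{equation}
\bL=-\log|\bx|*\bJ+\nabla\phi,\qquad \bC=-\nabla\times(|\bx|*\bJ),
\label{pot}
\end{equation}
where $\phi=(x_j\log|\bx|)*J_j$. For $\bk\neq0$ the transforms of $\log|\bx|$
and $|\bx|$ are $-2\pi^2/k^3$ and $-8\pi/k^4$. Thus
$$\tilde\bL=2\pi^2\tilde\bJ/k^3+i\bk\tilde\phi,\qquad
\tilde\bC=8\pi\, i\bk\times\tilde\bJ/k^4,$$
and (\ref{dual}) follows.

The calculation holds for any compactly supported vector measure. If
$\nabla\cdot\bJ=0$, as for a closed hodograph, then $\phi=0$, because
$\bx\log|\bx|$ is a gradient. In that case we also have
\begin{equation}
\tilde\bL=\frac\pi4\,i\,\frac{\bk}{k}\times\tilde\bC,\qquad
|\tilde\bL|=\frac\pi4|\tilde\bC|,\qquad
\bJ=-\frac1{8\pi}\nabla^2\,\nabla\times\bC ,
\label{closed}
\end{equation}
the last relation coming from (\ref{pot}) and $\nabla^4|\bx|=-8\pi\delta$.

\medskip\noindent{\it Moments conditioned on enstrophy.}
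Consider now an ensemble of events, each consisting of a hodograph and a value
of $\Omega$. We make one assumption: {\it given the event, $\bU$ has an
isotropic probability density $g$}. This is a form of the random sweeping
hypothesis \cite{kraichnan,tennekes}. The density may depend on the event, so
intense events are allowed to be swept faster.

The assumption is realized exactly by Navier-Stokes flows. If $\bu(\bx,t)$ is
any ensemble of solutions in a periodic box, so is $\bU+\bu(\bx-\bU t,t)$, with
the force translated in the same way, and $\bU$ can be drawn independently with
density $g$. When $\bU$ stands instead for the large eddies of the flow itself,
the assumption is a physical hypothesis.

Our first statistical result covers moments of arbitrarily high order. {\it For
every $p\ge2$ there are constants $K$ and $M$, depending on $p$ alone, with the
following property. If $\sup g\le\kappa\inf_{|\bU|\le MR}g$ for all events, then
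for every $\Delta$}
\begin{equation}
\frac1{K\kappa}\;\le\;
\frac{\la|\ba_l^\Delta|^p\,\big|\,\Omega\ra}{\la|\ba_c^\Delta|^p\,\big|\,\Omega\ra}
\;\le\;K\kappa .
\label{allp}
\end{equation}
If $g$ is Gaussian with variance $\sigma^2$ per component, and $R\le\rho\sigma$,
one can take $\kappa=\exp(M^2\rho^2/2)$. Here $\rho$ need not be small.

The second result gives the best constants for the mean squares. {\it There are
absolute constants $K$ and $\rho_0$ such that, for Gaussian sweeping with
$R\le\rho\sigma$ and $\rho\le\rho_0$, and for every $\Delta$,}
\begin{equation}
\frac13-K\varepsilon\;\le\;
\frac{\la|\ba_l^\Delta|^2\,\big|\,\Omega\ra}{\la|\ba_c^\Delta|^2\,\big|\,\Omega\ra}
\;\le\;\frac{\pi^2}{16}+K\varepsilon,
\qquad \varepsilon=\rho^{1/2}\log\frac1\rho .
\label{sharp}
\end{equation}
{\it There are hodographs that attain $1/3$ and $\pi^2/16$ as $\rho\to0$.}

Both statements are to be read with the denominator multiplied out. Their
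content is the uniformity in the trajectory and in $\Delta$: the hodograph may
make any number of turns, with any amount of cancellation between them. We prove
them for a single event, averaging over $\bU$ only. The conditional statements
follow by averaging over the events, and the same holds for any sub-ensemble of
events.

\medskip\noindent{\it Decomposition of the hodograph.}
We choose units with $R=1$. The letter $K$ denotes constants that depend at most
on $p$, and $B_r$ is the ball of radius $r$ about the origin. Introduce the
velocity increment and the vector area
\begin{equation}
\bb=\bw_1-\bw_0,\qquad \bA=\frac12\int(\bw-\bw_0)\times d\bw .
\end{equation}
The second is the L\'evy area of the velocity, the usual second-order term in
the expansion of a line integral \cite{lyons}.

Write $\bJ=\bJ_b+\bJ_A+\bJ'$. Here $\bJ_b$ is the measure of the straight chord
from $\bw_0$ to $\bw_1$, and $\bJ_A$ is $|\bA|/\pi$ times the measure of the
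unit circle centred at the origin and oriented positively about $\bA$. The
difference $\bJ-\bJ_b$ belongs to a closed loop of vector area $\bA$. On such a
loop, for any constant vector ${\bm c}$,
\begin{equation}
\oint d\bw=0,\qquad \oint({\bm c}\cdot\bw)\,d\bw=\bA\times{\bm c}.
\label{loop}
\end{equation}
It follows that $\bJ'$ is divergence free, is supported in $|\bx|\le1$, and
integrates every affine function to zero.

Let $\bF$ stand for either $\bL$ or $\bC$, and let $\bF=\bF_b+\bF_A+\bF'$ be the
corresponding splitting of (\ref{conv}). For $s\ge3$ we have
\begin{equation}
\bn(\bU+\bw)=\be+\frac{\bw-(\be\cdot\bw)\be}{s}+O(s^{-2}),\qquad
\log|\bU+\bw|=\log s+\frac{\be\cdot\bw}{s}+O(s^{-2}).
\label{taylor}
\end{equation}
Insert these expansions in (\ref{conv}) and (\ref{pot}), and use (\ref{loop}).
For $s<3$ use instead $|\bF_b|\le|\bb|$ and $|\bF_A|\le2|\bA|$. This gives, for
all $s>0$,
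\begin{equation}
|\bF_b-\bF_0|\le\frac{K|\bb|}{1+s},\qquad
\Big|\bF_A-\frac{\bF_1}{s}\Big|\le\frac{K|\bA|}{s(1+s)},
\label{lead}
\end{equation}
where
\begin{equation}
\bL_0=(\bb\cdot\be)\be,\quad \bC_0=\bb\times\be,\qquad
\bL_1=\be\times\bA,\quad \bC_1=-\bA-(\bA\cdot\be)\be .
\label{F01}
\end{equation}
The product $\bL_0\cdot\bL_1$ vanishes and $\bC_0\cdot\bC_1$ is odd in $\be$.
Averaging over the directions $\be$, denoted by a bar, therefore gives
\begin{equation}
\overline{|\bL_0+\bL_1/s|^2}=\frac{|\bb|^2}3+\frac{2|\bA|^2}{3s^2},\qquad
\overline{|\bC_0+\bC_1/s|^2}=\frac{2|\bb|^2}3+\frac{2|\bA|^2}{s^2}.
\label{sphere}
\end{equation}

The remainder $\bF'$ must be estimated without using the length of the
hodograph, which grows with $\Delta$. Fix $\bU$ with $s\ge3$. Each component of
$\bF'(\bU)$ has the form $\int{\bm\Psi}\cdot\bJ'$, where ${\bm\Psi}(\bx)$ is a
row of a kernel in (\ref{conv}) evaluated at $\bU-\bx$. Subtract from ${\bm\Psi}$
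its first-order Taylor polynomial at $\bx=0$. Then multiply by a fixed smooth
cutoff, equal to one on $B_1$ and supported in $B_2$. Neither step changes the
integral. The new ${\bm\Psi}$ has all derivatives of order at most three bounded
by $K/s^2$, since $|\bU-\bx|\ge s/3$ on $B_2$. By the last relation in
(\ref{closed}),
$$\int{\bm\Psi}\cdot\bJ'=-\frac1{8\pi}\int\bC'\cdot\nabla^2\,\nabla\times{\bm\Psi}\,d^3x,$$
so that $|\bF'(\bU)|\le Ks^{-2}\int_{B_2}|\bC'|$.

As $\bF'$ is also bounded, it belongs to $L^p(\mathbb R^3)$ for every $p\ge2$.
By (\ref{dual}) and (\ref{closed}), each of $\bL',\bC'$ is obtained from the
other by Riesz transforms, that is by the multipliers $ik_j/k$. These are
bounded on $L^p$ for $1<p<\infty$ \cite{stein}. Setting $X=\|\bC'\|_p$ and using
H\"older's inequality on $B_2$, we obtain
\begin{equation}
K^{-1}X\le\|\bF'\|_p\le KX,\qquad |\bF'(\bU)|\le KX/s^2\quad(s\ge3).
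\label{rem}
\end{equation}
For $p=2$, Plancherel's theorem gives the equality
\begin{equation}
\|\bL'\|_2=\frac\pi4\,\|\bC'\|_2 .
\label{planch}
\end{equation}

\medskip\noindent{\it Proof of (\ref{allp}).}
Put $m(s)=|\bb|+|\bA|/s$ and $[\bF]_s=(\overline{|\bF|^p})^{1/p}$. By
(\ref{lead}) and (\ref{rem}), for $s\ge3$,
$$|\bF-\bF_0-\bF_1/s|\le Km(s)/s+KX/s^2 .$$
Since $p\ge2$, (\ref{sphere}) gives $[\bF_0+\bF_1/s]_s\ge m(s)/\sqrt6$. Hence
there is $s_0\ge3$, depending only on $p$, such that
\begin{equation}
m(s)\le K[\bF]_s+KX/s^2,\qquad [\bF]_s\le Km(s)+KX/s^2\qquad(s\ge s_0).
\label{far}
\end{equation}
By (\ref{rem}) we may enlarge $s_0$ so that the $L^p$ norm of $\bF'$ outside
$B_{s_0}$ is at most $\frac12\|\bF'\|_p$. Then
\begin{equation}
X\le K\|\bF'\|_{L^p(B_{s_0})}\le K\big(\|\bF\|_{L^p(B_{s_0})}+|\bb|+|\bA|\big).
\label{near}
\end{equation}
Let $M\ge2s_0$. The shell $M/2\le s\le M$ has volume larger than one, so it
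contains a sphere on which $[\bF]_s\le\|\bF\|_{L^p(B_M)}$. On that sphere
(\ref{far}) yields
$$|\bb|+|\bA|\le s\,m(s)\le KM\|\bF\|_{L^p(B_M)}+KX/M,$$
with $K$ independent of $M$. Insert this in (\ref{near}), and fix $M$ so large
that the term $KX/M$ is absorbed on the left. We arrive at
\begin{equation}
|\bb|+|\bA|+X\le K\|\bF\|_{L^p(B_M)} .
\label{control}
\end{equation}

Let $\bG$ be the other one of the two fields. Its decomposition and
(\ref{control}) give $\|\bG\|_{L^p(B_M)}\le K\|\bF\|_{L^p(B_M)}$. For $s\ge M$,
(\ref{far}) applied to both fields gives
$$[\bG]_s\le K[\bF]_s+Ks^{-2}\|\bF\|_{L^p(B_M)} .$$
Raise these bounds to the power $p$ and integrate against the isotropic density
$g$. Since $s^{-2p}$ is integrable at infinity,
$$\int g|\bG|^p\le K\int g|\bF|^p+K(\sup g)\,\|\bF\|^p_{L^p(B_M)}
\le K\kappa\int g|\bF|^p .$$
The two choices of $\bF$ give the two sides of (\ref{allp}).

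\medskip\noindent{\it Proof of (\ref{sharp}).}
Take $p=2$. As $R$ is only an upper bound, we may suppose $R=\rho\sigma$, so
that $\sigma=1/\rho$ in our units. Let $\rho\le1/4$, and put
$$g_0=(2\pi\sigma^2)^{-3/2},\qquad Z=g_0X^2,\qquad
N^2=|\bb|^2+|\bA|^2/\sigma^2+Z .$$
We write $\bF=(\bF_0+\bF_1/s)+\bF'+{\bm E}$ and need three estimates. First, by
(\ref{lead}) and $\int g/s^2=1/\sigma^2$,
$$\int g|{\bm E}|^2\le K\big(\rho^2|\bb|^2+g_0|\bA|^2\big)\le K\rho N^2 .$$
Second, since $0\le g_0-g\le g_0\min(1,\rho^2s^2)$, (\ref{rem}) gives
$$0\le g_0\|\bF'\|_2^2-\int g|\bF'|^2\le
KZ\Big(\rho^2+\int_3^\infty\frac{\min(1,\rho^2s^2)}{s^2}\,ds\Big)\le K\rho Z .$$
Third, using the Cauchy-Schwarz inequality on $B_3$ and (\ref{rem}) outside it,
\begin{align*}
\int g\,|\bF_0+\bF_1/s|\,|\bF'|
&\le Kg_0X\Big(|\bb|+|\bA|+\int_3^\infty m(s)\,e^{-s^2/2\sigma^2}ds\Big)\\
&\le Kg_0X\big(\sigma|\bb|+|\bA|\log\sigma\big)\le K\varepsilon N^2 .
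\end{align*}
Now expand the square. The cross terms with ${\bm E}$ are $O(\rho^{1/2}N^2)$ by
the Cauchy-Schwarz inequality. With (\ref{sphere}) and (\ref{planch}) we find
\begin{align}
\int g|\bL|^2&=\frac13|\bb|^2+\frac23\,\frac{|\bA|^2}{\sigma^2}
+\frac{\pi^2}{16}Z+O(\varepsilon N^2),\label{varL}\\
\int g|\bC|^2&=\frac23|\bb|^2+2\,\frac{|\bA|^2}{\sigma^2}+Z+O(\varepsilon N^2).
\label{varC}
\end{align}
The three pairs of terms are in the ratios $1/2$, $1/3$ and
$\pi^2/16\simeq0.617$. The leading part of (\ref{varC}) is at least
$\frac23N^2$, so (\ref{sharp}) follows for small $\rho$. The unit circle has
$\bb=0$ and $Z=0$, and gives $1/3$. A figure of eight with equal lobes has
$\bb=\bA=0$ and $Z>0$, and gives $\pi^2/16$. This completes the proof, and we
return to physical units.

\medskip\noindent{\it Consequences for the joint distribution.}
The correlation with enstrophy can be measured by the amplification factors
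$$\Lambda_{l,c}(\Omega)=\la|\ba_{l,c}^\Delta|^2\,\big|\,\Omega\ra\big/
\la|\ba_{l,c}^\Delta|^2\ra .$$
Applying (\ref{sharp}) with and without conditioning, we get
\begin{equation}
\frac{16}{3\pi^2}-K\varepsilon\;\le\;\frac{\Lambda_l(\Omega)}{\Lambda_c(\Omega)}
\;\le\;\frac{3\pi^2}{16}+K\varepsilon .
\label{ampl}
\end{equation}
Under strong sweeping, intense enstrophy thus amplifies the two mean squares by
the same amount, to within a factor $3\pi^2/16\simeq1.85$, whatever the window.
For weaker sweeping, (\ref{allp}) gives the same conclusion with the factor
$(K\kappa)^2$. In particular $\Lambda_c$ cannot grow without bound while
$\Lambda_l$ stays bounded.

There is also a relation in the laboratory frame that needs no statistical
assumption. For a given trajectory, choose $\bU$ in (\ref{split}) as the mean of
the velocities at the two ends of the window. Then $\bw_1=-\bw_0$, so the
integrals $\int w_i\,dw_j$ vanish on the chord, and the second formula in
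(\ref{loop}) holds for the hodograph itself. If $R\le s/3$, expanding the
kernels in (\ref{conv}) gives $\bF=\bF_0+\bF_1/s$, up to an error of at most
$K(R/s)^2\int|\ba|\,dt'$. By (\ref{F01}), $\bL_0=\bb+\bC_0\times\be$ and
$\bL_1=\bC_1\times\be$. Therefore
\begin{equation}
\Big|\,\ba_l^\Delta-\ba_c^\Delta\times\be-\frac{\bb}{\Delta}\,\Big|
\le K\,|\ba|^\Delta\,\frac{R^2}{s^2}.
\label{lab}
\end{equation}
For a particle that circles many times, $\bb/\Delta$ is negligible and
$\ba_c^\Delta$ is of order $|\ba|R/s$, which exceeds the error by a factor of
order $s/R$. To leading order, the longitudinal average is then the part of the
centripetal average normal to $\bU$, turned through a right angle.

The simplest trapping event can be solved for any sweeping speed. Take a
particle at distance $r$ from the axis of a rigidly rotating core. Then
$\bw=W(\cos\theta,\sin\theta,0)$, with $W=\Omega^{1/2}r/2$ and $\dot\theta=W/r$.
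Let $\bU=(U_\perp,0,U_\parallel)$ with $U_\perp>0$, and let
$v_\pm=|\bU\pm W\hat\bx|$ be the largest and smallest speed. Put
$q=(v_+-v_-)/(v_++v_-)$. We have
$$|\bv|=\tfrac12(v_++v_-)\,|1+qe^{i\theta}|,$$
because the squares of both sides are affine in $\cos\theta$ and agree at
$\theta=0,\pi$. The first harmonic of $\log|\bv|$ is therefore $q\cos\theta$. By
(\ref{pot}), each turn contributes $-\oint\log|\bv|\,d\bw=-\pi Wq\,\hat{\bm y}$
to $\bL$. For a whole number of turns, and also as $\Delta\to\infty$,
\begin{equation}
|\ba_l^\Delta|=\frac{\Omega r}{8}\;\frac{v_+-v_-}{v_++v_-}.
\label{circle}
\end{equation}
The scalar $\ba\cdot\hat\bv=d|\bv|/dt$ does average to zero. The vector $\ba_l$
does not, because $\hat\bv$ oscillates at the same frequency.

The right side of (\ref{circle}) equals $2WU_\perp/[r\,h(1/W)^2]$, where
$h(\tau)=|\hat\bx+\tau\bU|+|\hat\bx-\tau\bU|$. The function $h$ is even and
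convex, hence nondecreasing for $\tau>0$. At fixed $r$ and $\bU$, the persistent
longitudinal acceleration is therefore a strictly increasing and unbounded
function of $\Omega$. It grows as $\Omega^{3/2}$ for $W\ll s$ and as
$\Omega^{1/2}$ for $W\gg s$.

Formula (\ref{circle}) also shows how the effect can escape detection. The
longitudinal average never exceeds half of $|\ba|=\Omega r/4$. For $W\gg s$ it
is a small fraction of $|\ba|$, while $|\ba_c^\Delta|/|\ba|$ tends to one. A
marked depletion of the longitudinal signal, as seen in \cite{toschi,BT}, is
thus compatible with a strictly increasing dependence on enstrophy.

\medskip\noindent{\it An exact law for the correlation with vorticity.}
So far we have compared the two averages with each other. Their correlation with
vorticity is fixed by the dynamics. Let $\bu$ be a smooth, statistically
stationary, incompressible solution of
$$\ba=\partial_t\bu+\bu\cdot\nabla\bu=-\nabla P+\nu\nabla^2\bu+{\bm f}$$
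in a periodic box, with the moments below finite. Brackets now include the
average over the box, or equivalently over uniformly seeded particles. The force
is solenoidal. It is either steady, or it keeps the energy of some wavenumber
shells constant by rescaling them, as in the scheme used for the DNS of
\cite{BT}. Let $\bw$ be the particle velocity in this flow, and let
$$\bS=\bw\times\ba .$$
This is the spin used in stochastic modelling \cite{borgas}. In the frame
$\bU=0$ it equals $-|\bv|\,\ba_c$.

We start from the known relation $\la\ba\cdot\partial_t\bu\ra=0$
\cite{tsinober,BS}. Indeed, the pressure gradient is orthogonal to the
solenoidal field $\partial_t\bu$, and the viscous term gives
$-\frac\nu2\frac{d}{dt}\la|\nabla\bu|^2\ra=0$. A steady force gives
$\frac d{dt}\la{\bm f}\cdot\bu\ra=0$. A rescaling force is proportional to the
velocity in each forced shell, so it gives multiples of the time derivatives of
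the shell energies, which vanish. Next,
$$\bo\cdot(\bu\times\ba)=\ba\cdot(\bo\times\bu)
=|\ba|^2-\ba\cdot\partial_t\bu-\tfrac12\,\ba\cdot\nabla|\bu|^2 .$$
Average, integrate the last term by parts, and use $\nabla\cdot\ba=-2Q$, where
$Q=-\frac12\partial_iu_j\,\partial_ju_i$. The result is
$\la\bo\cdot\bS\ra=\la|\ba|^2\ra-\la|\bu|^2Q\ra$. The flow preserves volume, so
the Lagrangian signals are stationary and
$\la\bo\cdot\bS^\Delta\ra=\la\bo^\Delta\cdot\bS\ra$. Hence, {\it at every
Reynolds number and for every window,}
\begin{equation}
\la\bo\cdot\bS^\Delta\ra=\la|\ba|^2\ra-\la|\bu|^2Q\ra
-\la(\bo-\bo^\Delta)\cdot\bS\ra .
\label{law}
\end{equation}
Since $\la Q\ra=0$, the second term is the covariance of $|\bu|^2$ and $Q$. The
third is at most $\frac\Delta4\la|\dot\bo|^2\ra^{1/2}\la|\bS|^2\ra^{1/2}$ in
modulus. Averaging in time can therefore change the correlation only through the
change of vorticity along the trajectory.

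The law carries over to $\ba_c^\Delta$ and $\ba_l^\Delta$ themselves. Suppose
that $|\bu|\le R$, and add an independent sweeping velocity of fixed modulus
$s\ge3R$ and uniformly distributed direction. An elementary integration gives
$\overline{|\bU+\bw|}=s+|\bw|^2/(3s)$. Its gradient in $\bw$ is
$\overline{\hat\bv}=2\bw/(3s)$, so that, exactly,
\begin{equation}
\la\bo\cdot\ba_c^\Delta\ra=-\frac{2}{3s}\,\la\bo\cdot\bS^\Delta\ra .
\label{lawc}
\end{equation}
For the longitudinal part, $\hat\bv\cdot((\bU+\bw)\times\bo)=0$ implies
$$\ba_l\cdot(\bU\times\bo)=(\ba\cdot\hat\bv)\;\hat\bv\cdot(\bo\times\bw).$$
The matrix $\overline{\hat v_i\hat v_j}$ is a smooth even function of $\bw/s$,
so it equals $\delta_{ij}/3+O(R^2/s^2)$. Therefore, uniformly in $\Delta$,
\begin{equation}
\la(\bU\times\bo)\cdot\ba_l^\Delta\ra=\frac13\la\bo\cdot\bS^\Delta\ra
+O\Big(\frac{R^3}{s^2}\la\Omega\ra^{1/2}\la|\ba|^2\ra^{1/2}\Big).
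\label{lawl}
\end{equation}

Finally, consider columnar flow, the usual idealization of straight filaments:
$\bu=(u_1,u_2,0)$, independent of $x_3$. It may be unsteady and need have no
axial symmetry. Now $Q=\partial(u_1,u_2)/\partial(x_1,x_2)$, and
$$|\bu|^2Q=\frac{\partial(u_1^3/3,\,u_2)}{\partial(x_1,x_2)}
+\frac{\partial(u_1,\,u_2^3/3)}{\partial(x_1,x_2)} .$$
A Jacobian of periodic functions has zero mean, so the second term in
(\ref{law}) vanishes. If moreover $\nu=0$ and ${\bm f}=0$, the vorticity is
constant on trajectories and the third term vanishes too. We are left with
\begin{equation}
\la\bo\cdot\bS^\Delta\ra=\la|\ba|^2\ra\qquad\text{for every }\Delta .
\label{persist}
\end{equation}
The correlation (\ref{lawc}) then equals $-2\la|\ba|^2\ra/(3s)$, and
(\ref{lawl}) tends to $\la|\ba|^2\ra/3$ for large $s$, however long the window.

The same conservation law bounds the amplitudes from below, in the manner of
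Mazur's inequality \cite{mazur}. Let the independent sweeping velocity have a
density $g\ge g_*>0$ on $B_{MR}$, for instance a Gaussian of any width. We have
$\Delta\,\bS^\Delta=2\bA+\bw_0\times\bb$. With the units restored,
(\ref{control}) for $p=2$ then gives
$\int g\,|\ba_{l,c}^\Delta|^2\ge K^{-1}Rg_*|\bS^\Delta|^2$. Also
$\la\Omega|\bS^\Delta|^2\ra\ge\la\bo\cdot\bS^\Delta\ra^2$ by the Cauchy-Schwarz
inequality. For inviscid columnar flow we conclude that
\begin{equation}
\la\Omega\,|\ba_c^\Delta|^2\ra,\;\;\la\Omega\,|\ba_l^\Delta|^2\ra
\;\ge\;K^{-1}Rg_*\la|\ba|^2\ra^2\qquad\text{for every }\Delta .
\label{lower}
\end{equation}
Unless the acceleration vanishes identically, no window removes either
acceleration from the particles that carry the enstrophy.

\section{Conclusions}

We have shown that the running averages of the centripetal and longitudinal
acceleration are linked by the identity (\ref{dual}). Under isotropic sweeping
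their dependence on enstrophy is the same up to factors that do not depend on
the window. For mean squares and strong Gaussian sweeping, the optimal bounds on
their ratio are $1/3$ and $\pi^2/16$. The law (\ref{law}) connects their
correlation with vorticity to the acceleration variance, and for inviscid
columnar flow it proves that this correlation never decays. The persistence
observed in \cite{BT} is thus shared by both components once the filaments are
swept. In the leading terms (\ref{F01}) it is carried by the hodograph area
$\bA$, which is Galilean invariant and is a natural measure of trapping.

Two limits should be kept in mind. The sharp constants require velocity
excursions that are small compared with the sweeping. The most extreme events
have excursions comparable to the root mean square velocity \cite{extreme}, and
for them (\ref{allp}) applies with constants that we have not optimized. Also,
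we have not determined the sign of (\ref{law}) in three-dimensional turbulence,
where the last two terms need not vanish. Those terms, and the laboratory-frame
relation (\ref{lab}), can be measured from Lagrangian data of the kind already
available.

\end{document}
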